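\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\diff}{\mathrm d}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1
  \rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of logarithmic H\"older continuity\\
in the initial value for stochastic differential\\
equations with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In [A.~Jentzen, B.~Kuckuck, T.~M\"uller-Gronbach, and L.~Yaroslavtseva,
arXiv:1904.05963 (2019)] the solutions of a stochastic differential equation
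(SDE) with additive noise were shown to be logarithmically H\"older continuous
in the initial value, provided that the drift satisfies a Lyapunov-type
condition and has a polynomially bounded derivative. In this note we give a
short and self-contained proof of that theorem. Its central step is to take
logarithms in Gronwall's inequality, which yields the required modulus of
continuity on every sample path. The proof needs no derivative processes, no
splitting into good and bad events, and no estimate for the supremum of
Brownian motion. It also gives a stronger conclusion: the bound holds pathwise,
uniformly in time and over bounded sets of initial values, with a random
constant which has finite moments of all orders.
\end{abstract}

\tableofcontents

\section{Introduction}

Various conditions are known under which the solution of a nonlinear stochastic
differential equation (SDE) is, in the strong sense, a locally Lipschitz
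continuous function of its initial value (cf., e.g., \cite{CHJ,HHM,SS}).
Smoothness of the coefficients is not such a condition, even if the noise is
additive: H\"older continuity can fail \cite{HHJ}, and the modulus of
continuity can be arbitrarily poor \cite{JMY}. Jentzen, Kuckuck,
M\"uller-Gronbach, and Yaroslavtseva \cite[Theorems~1.1 and~8.4]{JKMY} proved
that a logarithmic modulus survives if the drift satisfies a Lyapunov-type
condition and its derivative is polynomially bounded. The purpose of this note
is to give a simpler proof of their result, which we now state. We use the
convention $0^0=1$ throughout.

\begin{theorem}[\cite{JKMY}]
\label{thm:intro}
Let $d,m\in\N$, $T,\kappa\in[0,\infty)$, $\alpha\in[0,2)$,
$\sigma\in\R^{d\times m}$, equip $\R^d$ with a norm $\norm\cdot$ and $\R^m$
with a norm $\nnorm\cdot$, let $\mu\in C^1(\R^d,\R^d)$ and
$V\in C^1(\R^d,[0,\infty))$ satisfy for all $x,h\in\R^d$, $z\in\R^m$ that
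\begin{gather}
  \norm{\mu'(x)h}\le\kappa(1+\norm x^\kappa)\norm h,
  \label{eq:growth}\\
  V'(x)\mu(x+\sigma z)\le\kappa(1+\nnorm z^\alpha)V(x),
  \qquad \norm x\le V(x),
  \label{eq:lyapunov}
\end{gather}
and let $W\colon[0,T]\times\Omega\to\R^m$ be a standard Brownian motion with
continuous sample paths on a probability space $(\Omega,\mathcal F,\PP)$. Then
\begin{enumerate}[label=(\roman*)]
\item\label{it:exist}
for every $x\in\R^d$ there is exactly one stochastic process
$X^x\colon[0,T]\times\Omega\to\R^d$ with continuous sample paths which
satisfies for all $t\in[0,T]$, $\omega\in\Omega$ that
\begin{equation}
\label{eq:sde}
  X^x(t,\omega)=x+\int_0^t\mu(X^x(s,\omega))\,\diff s+\sigma W(t,\omega),
\end{equation}
and
\item\label{it:modulus}
for all $R,q\in[0,\infty)$ there is $c\in(0,\infty)$ such that all
$x,y\in\R^d$ with $\norm x,\norm y\le R$ and $0<\norm{x-y}\ne1$ satisfy
\begin{equation}
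\label{eq:modulus}
  \sup_{t\in[0,T]}\EE\bigl[\norm{X^x(t)-X^y(t)}\bigr]
  \le c\,\bigl\lvert\ln(\norm{x-y})\bigr\rvert^{-q}.
\end{equation}
\end{enumerate}
\end{theorem}

Item~\ref{it:exist} is a special case of Lemma~\ref{lem:exist} in
Section~\ref{sec:exist}. Item~\ref{it:modulus} follows by taking expectations
in the pathwise estimate of Theorem~\ref{thm:main} in
Subsection~\ref{subsec:main}. The examples in \cite{JKMY2} show that the right
hand side of \eqref{eq:modulus} cannot in general be replaced by a multiple of
a positive power of $\norm{x-y}$.

The idea of our proof of \eqref{eq:modulus} takes only a few lines. Fix a path
of the noise, and let $\delta=\norm{x-y}$ be the initial distance and $D$ the
largest distance between the two solutions. Gronwall's inequality gives
$\delta\le D\le\delta e^L$, where $L$ is the time integral of a local Lipschitz
constant of $\mu$. The factor $e^L$ need not be integrable. But taking
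logarithms gives $\abs{\ln\delta}\le L+\abs{\ln D}$, and hence
\[
  D\,\abs{\ln\delta}^q\le 2^q\bigl(DL^q+D\,\abs{\ln D}^q\bigr).
\]
Since $r\abs{\ln r}^q$ stays bounded as $r\searrow0$, the right hand side is at
most a polynomial in $D$ and $L$. The Lyapunov-type condition bounds all
moments of $D$ and $L$, and \eqref{eq:modulus} follows.

The only earlier proof of Theorem~\ref{thm:intro} that we know is the one in
\cite{JKMY}. Part of its length comes from its level of detail, so we list the
steps of that proof which are not needed here.
\begin{enumerate}[label=(\alph*)]
\item The solution is shown there to be differentiable in the initial value
\cite[Section~5]{JKMY}. We only subtract two equations.
\item The main estimate \cite[Lemmas~7.2--7.4]{JKMY} factorizes the distance,
splits the probability space at a level depending on $\delta$, and uses a
monotonicity lemma, a tail bound, and the Cauchy--Schwarz inequality twice. The
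case $\delta>1$ is treated separately \cite[Lemma~8.3]{JKMY}. The inequality
displayed above replaces all of this.
\item The moment bounds \cite[Section~6]{JKMY} rest on a theorem on the
exponential integrability of Gaussian suprema. We use only the law of $W(t)$ at
single times $t$.
\item Existence and measurability are obtained from maximal solutions and from
the convergence of Euler approximations, respectively
\cite[Sections~2 and~4]{JKMY}. We obtain both from one cutoff of the drift.
\end{enumerate}
The argument is also more direct than the usual localization method for locally
Lipschitz coefficients (cf., e.g., Higham et al.~\cite{HMS}), since there is no
radius to be tuned to $\delta$ and no exceptional event to be estimated.

Several ingredients are borrowed. The observation that moments of $L$, rather
than of $e^L$, suffice is due to \cite[Lemma~7.4]{JKMY}, and
Lemma~\ref{lem:apriori} below is \cite[Lemma~2.1]{JKMY} with a time integral in
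place of a supremum. Estimating the logarithm of the distance between two
trajectories is classical and underlies, e.g., the work of Crippa and
De~Lellis~\cite{CDL}. Cutting off the coefficients and applying Jensen's
inequality in the time variable are standard devices (cf., e.g.,
\cite[proofs of Theorems~2.2 and~2.4]{SS}). Our contribution is the pathwise
inequality in Lemma~\ref{lem:log} and the short route to
Theorem~\ref{thm:intro} which it provides.

We proceed in three steps. Section~\ref{sec:ode} contains two deterministic
estimates, Section~\ref{sec:exist} constructs the solutions, and
Section~\ref{sec:reg} proves the regularity estimate.

\section{Estimates for perturbed ordinary differential equations (ODEs)}
\label{sec:ode}

This section is deterministic. Lemma~\ref{lem:apriori} in
Subsection~\ref{subsec:apriori} controls the size of one solution, and
Lemma~\ref{lem:log} in Subsection~\ref{subsec:log} will control the distance
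between two solutions. We use Gronwall's inequality in the following form: if
$a\in[0,\infty)$ and $g,\lambda\in C([0,T],[0,\infty))$ satisfy
$g(t)\le a+\int_0^t\lambda(s)g(s)\,\diff s$ for all $t\in[0,T]$, then
$\max_{t\in[0,T]}g(t)\le a\exp(\int_0^T\lambda(s)\,\diff s)$.

\subsection{A priori bounds from a Lyapunov-type function}
\label{subsec:apriori}

\begin{lemma}
\label{lem:apriori}
Let $d,m\in\N$, $T\in[0,\infty)$, $x\in\R^d$, $\sigma\in\R^{d\times m}$, let
$f\in C(\R^d,\R^d)$, $\varphi\in C(\R^m,[0,\infty))$,
$V\in C^1(\R^d,[0,\infty))$ satisfy $V'(v)f(v+\sigma z)\le\varphi(z)V(v)$ for
all $v\in\R^d$, $z\in\R^m$, and let $u\in C([0,T],\R^d)$, $w\in C([0,T],\R^m)$
satisfy $u(t)=x+\int_0^tf(u(s))\,\diff s+\sigma w(t)$ for all $t\in[0,T]$. Then
it holds for all $t\in[0,T]$ that
\[
  V(u(t)-\sigma w(t))\le V(x)\exp\biggl(\int_0^T\varphi(w(s))\,\diff s\biggr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
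The function $y=u-\sigma w$ satisfies $y(0)=x$ and $y'=f(y+\sigma w)$, so that
$(V\circ y)'\le\varphi(w)V(y)$ on $(0,T)$. Hence
$t\mapsto V(y(t))\exp(-\int_0^t\varphi(w(s))\,\diff s)$ is non-increasing on
$[0,T]$. As $\varphi\ge0$, the assertion follows.
\end{proof}

\subsection{A logarithmic form of Gronwall's inequality}
\label{subsec:log}

\begin{lemma}
\label{lem:log}
For every $q\in[0,\infty)$ there is $C_q\in(0,\infty)$ with the following
property. Let $T\in[0,\infty)$, let $g,\lambda\in C([0,T],[0,\infty))$ satisfy
$\delta:=g(0)>0$ and $g(t)\le\delta+\int_0^t\lambda(s)g(s)\,\diff s$ for all
$t\in[0,T]$, and put $D=\max_{t\in[0,T]}g(t)$ and
$L=\int_0^T\lambda(s)\,\diff s$. Then
\[
  D\,\abs{\ln\delta}^q\le C_q\bigl(1+D^2+L^{2q}\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
The continuous function $(0,\infty)\ni r\mapsto r\abs{\ln r}^q/(1+r^2)$ tends
to zero at $0$ and at $\infty$, so it has a finite supremum $b_q$. Gronwall's
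inequality gives $\delta\le D\le\delta e^L$, that is,
$0\le\ln D-\ln\delta\le L$. Therefore $\abs{\ln\delta}\le L+\abs{\ln D}$ and
\[
  D\,\abs{\ln\delta}^q
  \le2^q\bigl(DL^q+D\,\abs{\ln D}^q\bigr)
  \le2^q\bigl(D^2+L^{2q}+b_q(1+D^2)\bigr).
\]
We may thus take $C_q=2^q(1+b_q)$.
\end{proof}

\section{Existence and measurability of solutions of SDEs}
\label{sec:exist}

In Lemma~\ref{lem:exist} below we construct the solutions from
Lemma~\ref{lem:apriori} and the classical theorem on Picard iteration: if
$f\colon\R^d\to\R^d$ is globally Lipschitz continuous and
$u_0\in C([0,T],\R^d)$, then the iterates
$u_{k+1}(t)=u_0(t)+\int_0^tf(u_k(s))\,\diff s$ converge uniformly on $[0,T]$ to
a continuous solution of $u(t)=u_0(t)+\int_0^tf(u(s))\,\diff s$. Here and later
we also use that time integrals of a stochastic process with continuous sample
paths are random variables, being pointwise limits of Riemann sums.

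\begin{lemma}
\label{lem:exist}
Let $d,m\in\N$, $T\in[0,\infty)$, $x\in\R^d$, $\sigma\in\R^{d\times m}$, let
$\norm\cdot$ be a norm on $\R^d$, let $\mu\in C^1(\R^d,\R^d)$,
$\varphi\in C(\R^m,[0,\infty))$, $V\in C^1(\R^d,[0,\infty))$ satisfy
$V'(v)\mu(v+\sigma z)\le\varphi(z)V(v)$ and $\norm v\le V(v)$ for all
$v\in\R^d$, $z\in\R^m$, and let $W\colon[0,T]\times\Omega\to\R^m$ be a
stochastic process with continuous sample paths on a probability space
$(\Omega,\mathcal F,\PP)$. Then exactly one stochastic process $X^x$ with
continuous sample paths satisfies \eqref{eq:sde} for all $t\in[0,T]$,
$\omega\in\Omega$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
For fixed $\omega$, any two continuous solutions of \eqref{eq:sde} stay in a
common ball, on which $\mu$ is Lipschitz continuous. They coincide by
Gronwall's inequality. This proves uniqueness.

For $n\in\N$ choose a compactly supported $\chi_n\in C^1(\R^d,[0,1])$ with
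$\chi_n(v)=1$ whenever $\norm v\le n$. The function $\mu_n=\chi_n\mu$ is
globally Lipschitz continuous. Picard iteration with $u_0=x+\sigma W$ therefore
yields for every $\omega$ a continuous solution $X_n(\cdot,\omega)$ of
\eqref{eq:sde} with $\mu_n$ in place of $\mu$. By induction every iterate is a
stochastic process, and hence so is the limit $X_n$. Since $0\le\chi_n\le1$ and
$\varphi,V\ge0$, we have for all $v\in\R^d$, $z\in\R^m$ that
\[
  V'(v)\mu_n(v+\sigma z)\le\chi_n(v+\sigma z)\,\varphi(z)V(v)\le\varphi(z)V(v).
\]
Lemma~\ref{lem:apriori} (with $f\leftarrow\mu_n$) and the bound
$\norm v\le V(v)$ hence show for all $n$, $t$, $\omega$ that
\[
  \norm{X_n(t,\omega)}\le N(\omega):=
  V(x)\exp\biggl(\int_0^T\varphi(W(s,\omega))\,\diff s\biggr)
  +\max_{s\in[0,T]}\norm{\sigma W(s,\omega)}<\infty.
\]
For $n\ge N(\omega)$ the path $X_n(\cdot,\omega)$ thus solves \eqref{eq:sde}
itself and, by uniqueness, does not depend on $n$. Consequently the pointwise
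limit $X^x=\lim_{n\to\infty}X_n$ exists, is a stochastic process, has
continuous sample paths, and solves \eqref{eq:sde}.
\end{proof}

\section{Logarithmic H\"older continuity in the initial value for SDEs}
\label{sec:reg}

Lemma~\ref{lem:moments} in Subsection~\ref{subsec:moments} supplies the moment
bounds and is the only place where the distribution of the noise matters. In
Subsection~\ref{subsec:main} we combine it with Lemmas~\ref{lem:apriori}
and~\ref{lem:log} to prove Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:intro}.

\subsection{Integrability properties for time integrals along Brownian paths}
\label{subsec:moments}

\begin{lemma}
\label{lem:moments}
Assume the hypotheses of Theorem~\ref{thm:intro}, let $a\in[0,\infty)$, let
$\varphi(z)=\kappa(1+\nnorm z^\alpha)$ for $z\in\R^m$, and put for
$t\in[0,T]$
\begin{equation}
\label{eq:ML}
\begin{gathered}
  M=a\exp\biggl(\int_0^T\varphi(W(s))\,\diff s\biggr),\\
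  \lambda(t)=\kappa\bigl(1+(M+\norm{\sigma W(t)})^\kappa\bigr),
  \qquad
  L=\int_0^T\lambda(s)\,\diff s.
\end{gathered}
\end{equation}
Then $M$ and $L$ have finite moments of all orders.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $p\in[1,\infty)$. For $s\in[0,1]$ the random vector $W(sT)$ has the law of
$\sqrt s\,W(T)$, and $\varphi(\sqrt s\,z)\le\varphi(z)$. Jensen's inequality on
$[0,1]$ and Tonelli's theorem (processes with continuous sample paths are
jointly measurable) hence give
\[
  \EE[M^p]
  \le a^p\int_0^1\EE\bigl[e^{pT\varphi(W(sT))}\bigr]\,\diff s
  \le a^p\,\EE\bigl[e^{pT\varphi(W(T))}\bigr].
\]
The last expectation is finite because $W(T)$ is a Gaussian vector and
$\alpha<2$. So $M$ has finite moments of all orders. Next,
$\lambda(t)^p$ is at most $1+M^{\kappa p}+\norm{\sigma W(t)}^{\kappa p}$ times
a constant $b$ which depends only on $\kappa$ and $p$. The same argument
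therefore gives
\[
  \EE[L^p]
  \le T^p\int_0^1\EE[\lambda(sT)^p]\,\diff s
  \le b\,T^p\,\EE\bigl[1+M^{\kappa p}+\norm{\sigma W(T)}^{\kappa p}\bigr]
  <\infty.
  \qedhere
\]
\end{proof}

\subsection{A pathwise modulus of continuity for solutions of SDEs}
\label{subsec:main}

\begin{theorem}
\label{thm:main}
Assume the hypotheses of Theorem~\ref{thm:intro}, let $X^x$, $x\in\R^d$, be the
solutions of \eqref{eq:sde} given by Lemma~\ref{lem:exist} with
$\varphi(z)=\kappa(1+\nnorm z^\alpha)$, and let $R,q\in[0,\infty)$. Then there
is a random variable $K\colon\Omega\to(0,\infty)$ with finite moments of all
orders such that for all $\omega\in\Omega$ and all $x,y\in\R^d$ with
$\norm x,\norm y\le R$ and $0<\norm{x-y}\ne1$ it holds that
\begin{equation}
\label{eq:pathwise}
  \max_{t\in[0,T]}\norm{X^x(t,\omega)-X^y(t,\omega)}
  \le K(\omega)\,\bigl\lvert\ln(\norm{x-y})\bigr\rvert^{-q}.
\end{equation}
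In particular, \eqref{eq:modulus} holds with $c=\EE[K]\in(0,\infty)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $M$, $\lambda$, $L$ by \eqref{eq:ML} with
$a=\max_{\norm v\le R}V(v)$, take $C_q$ from Lemma~\ref{lem:log}, and put
\[
  K=C_q\bigl(1+4M^2+L^{2q}\bigr).
\]
By Lemma~\ref{lem:moments}, $K$ has finite moments of all orders.

Fix $\omega$, $x$, $y$ as in the statement, omit $\omega$ from the notation,
and let $g(t)=\norm{X^x(t)-X^y(t)}$. By \eqref{eq:lyapunov} and
Lemma~\ref{lem:apriori} (with $f\leftarrow\mu$), both $X^x(t)$ and $X^y(t)$ lie
in the closed ball of radius $M$ around $\sigma W(t)$. By \eqref{eq:growth} and
the mean value inequality, $\mu$ is Lipschitz continuous on this ball with
constant $\lambda(t)$. The noise cancels when the equations \eqref{eq:sde} for
$x$ and $y$ are subtracted, so we obtain for all $t\in[0,T]$ that
\[
  g(0)=\norm{x-y},
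  \qquad
  g(t)\le2M,
  \qquad
  g(t)\le g(0)+\int_0^t\lambda(s)g(s)\,\diff s.
\]
Lemma~\ref{lem:log} now gives
$\abs{\ln(\norm{x-y})}^q\max_{t\in[0,T]}g(t)\le K$, which is
\eqref{eq:pathwise}. Taking expectations yields \eqref{eq:modulus}. This proves
Theorem~\ref{thm:main} and, together with Lemma~\ref{lem:exist},
Theorem~\ref{thm:intro}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CHJ}
\textsc{Cox, S., Hutzenthaler, M., and Jentzen, A.}
Local Lipschitz continuity in the initial value and strong completeness for
nonlinear stochastic differential equations.
arXiv:1309.5595 (2013).

\bibitem{CDL}
\textsc{Crippa, G., and De~Lellis, C.}
Estimates and regularity results for the DiPerna--Lions flow.
\emph{J.\ Reine Angew.\ Math.\ 616} (2008), 15--46.

\bibitem{HHJ}
\textsc{Hairer, M., Hutzenthaler, M., and Jentzen, A.}
Loss of regularity for Kolmogorov equations.
\emph{Ann.\ Probab.\ 43}, 2 (2015), 468--527.

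\bibitem{HMS}
\textsc{Higham, D.~J., Mao, X., and Stuart, A.~M.}
Strong convergence of Euler-type methods for nonlinear stochastic differential
equations.
\emph{SIAM J.\ Numer.\ Anal.\ 40}, 3 (2002), 1041--1063.

\bibitem{HHM}
\textsc{Hudde, A., Hutzenthaler, M., and Mazzonetto, S.}
A stochastic Gronwall inequality and applications to moments, strong
completeness, strong local Lipschitz continuity, and perturbations.
arXiv:1903.08727 (2019).

\bibitem{JKMY}
\textsc{Jentzen, A., Kuckuck, B., M\"uller-Gronbach, T., and Yaroslavtseva, L.}
On the strong regularity of degenerate additive noise driven stochastic
differential equations with respect to their initial values.
arXiv:1904.05963 (2019).

\bibitem{JKMY2}
\textsc{Jentzen, A., Kuckuck, B., M\"uller-Gronbach, T., and Yaroslavtseva, L.}
Counterexamples to local Lipschitz and local H\"older continuity with respect
to the initial values for additive noise driven SDEs with smooth drift
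coefficient functions with at most polynomially growing derivatives.
\emph{Discrete Contin.\ Dyn.\ Syst.\ Ser.\ B 27}, 7 (2022), 3707--3724.

\bibitem{JMY}
\textsc{Jentzen, A., M\"uller-Gronbach, T., and Yaroslavtseva, L.}
On stochastic differential equations with arbitrary slow convergence rates for
strong approximation.
\emph{Commun.\ Math.\ Sci.\ 14}, 6 (2016), 1477--1500.

\bibitem{SS}
\textsc{Scheutzow, M., and Schulze, S.}
Strong completeness and semi-flows for stochastic differential equations with
monotone drift.
arXiv:1603.06775 (2016).

\end{thebibliography}

\end{document}
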